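\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of slow motion with degenerate diffusivity]{A short proof of slow motion for the generalized Allen--Cahn model with degenerate diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the generalized Allen--Cahn equation
\[
u_t=\e^2(D(u)u_x)_x-\frac{\e^2}2D'(u)u_x^2-F'(u),
\]
with $D(u)=|1-u^2|^m$ or $D(u)=|1-u|^m$ and $F(u)=\frac1{2n}|1-u^2|^n$, a short proof is given of the theorem of Folino, L\'opez R\'{\i}os and Plaza on the persistence of transition layers. The exponential and the algebraic lower bounds on the energy both follow from one weighted Young inequality and one integration by parts. Four of the five cases of the theorem are obtained with better rates. In the remaining case the exponent originally stated is too large by a factor of two: the theorem is proved with the corrected exponent, and a counterexample shows that it fails in the rest of the stated range.
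\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq:model}
u_t=\e^2(D(u)u_x)_x-\frac{\e^2}2D'(u)u_x^2-F'(u),\qquad x\in(a,b),\ t>0,
\end{equation}
in the limit $\e\to0^+$. Given real exponents $m>1$ and $n\geq2$, the diffusivity and the potential are either
\begin{equation}\label{eq:double}
D(u)=|1-u^2|^m,\qquad F(u)=\frac1{2n}|1-u^2|^n,
\end{equation}
or
\begin{equation}\label{eq:single}
D(u)=|1-u|^m,\qquad F(u)=\frac1{2n}|1-u^2|^n.
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{eq:data}
u_x(a,t)=u_x(b,t)=0,\qquad u(x,0)=u_0(x).
\end{equation}

For constant $D$ and $n=2$, \eqref{eq:model} is the Allen--Cahn equation, whose layers between the phases $\pm1$ move exponentially slowly \cite{CaPe89,FuHa89,Chen04}. Bronsard and Kohn \cite{BrKo90} observed that slow motion follows from a lower bound on the energy of functions close to a step function. They obtained algebraic remainders by induction. Grant \cite{Grant95} obtained an exponential remainder by applying the maximum principle to an auxiliary minimizer. Finer expansions of the classical energy are given in \cite{BNN15}, and degenerate potentials are studied by other methods in \cite{BeSm13,BeSm}.

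Folino, L\'opez R\'{\i}os and Plaza \cite{FLP} proved slow motion for \eqref{eq:model} in five cases, labeled (E1)--(E5) and recalled in Section \ref{sec:slow}. Most of the work lies in the lower bounds, for which they adapt Grant's argument in the exponential cases and the induction of Bronsard and Kohn in the algebraic ones. The same two arguments underlie the recent paper \cite{CFL26}.

We replace both by a single computation. With $G'=\sqrt{2DF}$, completing a square gives
\begin{equation}\label{eq:young}
\frac\e2D(u)u_x^2+\frac{F(u)}\e\ \geq\ \chi\,G(u)_x+(1-\chi^2)\frac{F(u)}\e\qquad\text{for every }\chi\in\R,
\end{equation}
since the difference of the two sides is $\frac1{2\e}\big(\e\sqrt{D(u)}\,u_x-\chi\sqrt{2F(u)}\big)^2$. We take for $\chi$ a cut-off around a layer and integrate by parts. The last term in \eqref{eq:young} then absorbs the error made by cutting off. A hyperbolic tangent gives the exponential bound and a power gives the algebraic bound. No minimizer, Euler--Lagrange equation, maximum principle or induction is involved, and no result of \cite{FLP} is used.

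The ingredients have a history. The case $\chi=\pm1$ of \eqref{eq:young} is the inequality of Modica and Mortola \cite{MoMo77}. Testing $\nabla G(u)$ against a cut-off field of length at most one is the basis of the relative entropy method of Fischer, Laux and Simon \cite{FLS20}. Choosing a weight that solves a Riccati equation is Legendre's classical device for quadratic functionals. Lemma \ref{lem:close} is a form of the counting argument used in \cite{Grant95,FLP} to locate interfaces, and the step from the lower bound to the dynamics is that of \cite{BrKo90}. What we contribute is the use of \eqref{eq:young}, with these two weights, to prove the lower bounds.

\begin{rem}\label{rem:E1}
One part of the statement in \cite{FLP} (we refer throughout to the arXiv version) cannot be proved, because it is false. Case (E1) asserts persistence up to times $\exp(A\sqrt n/\e)$ for all $A<4r$, where $r$ measures the separation of the layers. We prove this for $A<2r$, and Proposition \ref{prop:sharp} gives a counterexample for every $A\geq2r$. The factor two is lost in the first proof of \cite[Section 4]{FLP}. There a bound $|z-1|\leq C\exp(-A/(2\sqrt n\,\e))$ is inserted in $|G(z)-G(1)|\leq C|z-1|^n$, and the result is recorded as $C\exp(-A\sqrt n/\e)$ instead of $C\exp(-A\sqrt n/(2\e))$. Cases (E2)--(E5) are proved here in full.
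\end{rem}

Section \ref{sec:energy} fixes the class of solutions and derives the energy identity. Section \ref{sec:lower} contains the lower bound. Section \ref{sec:slow} deduces the main result, Theorem \ref{thm:main}, and the estimate on the interfaces. It ends with the counterexample, on which nothing else depends. Section \ref{sec:conclusions} collects some final comments.

\section{The energy identity}\label{sec:energy}

For $u\in H^1(a,b)$ we set
\[
e_\e(u):=\frac\e2D(u)u_x^2+\frac{F(u)}\e,\qquad E_\e[u]:=\int_a^be_\e(u)\,dx.
\]
By a \emph{solution} we mean a function $u$ that belongs to $H^1((0,T),H^1(a,b))$ for every $T>0$, has $u(\cdot,0)=u_0$, and satisfies the following for almost every $t$: the flux $D(u)u_x$ belongs to $H^1(a,b)$ and vanishes at $a$ and $b$, and \eqref{eq:model} holds almost everywhere. This class contains the strong solutions in $H^1((0,T),W^{1,4}(a,b))$ considered in \cite{FLP}. As in that paper, the solution is taken as given.

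\begin{lem}
Every solution satisfies, for all $T>0$,
\begin{equation}\label{eq:identity}
\int_0^T\|u_t\|_{L^2}^2\,dt=\e\big(E_\e[u_0]-E_\e[u(\cdot,T)]\big).
\end{equation}
\end{lem}

\begin{proof}
Since $D,F\in C^1(\R)$ and $H^1(a,b)$ embeds in $C[a,b]$, the functional $E_\e$ is of class $C^1$ on $H^1(a,b)$. Hence $t\mapsto E_\e[u(\cdot,t)]$ is absolutely continuous, with derivative
\[
\int_a^b\Big[\e D(u)u_xu_{tx}+\frac\e2D'(u)u_x^2u_t+\frac{F'(u)}\e u_t\Big]dx=-\frac1\e\int_a^bu_t^2\,dx.
\]
The equality follows by integrating the first term by parts and using \eqref{eq:model}.
\end{proof}

Below we use only \eqref{eq:identity} and the fact that $u(\cdot,t)\in H^1(a,b)$. The results therefore hold for any other notion of solution with these two properties.

\section{A lower bound on the energy}\label{sec:lower}

Fix a function $v:[a,b]\to\{-1,1\}$ with jump set $I=\{h_1<\dots<h_N\}$, $N\geq1$, and fix $r>0$ such that
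\begin{equation}\label{eq:r}
\text{the intervals }(h_i-r,h_i+r)\text{ are disjoint and contained in }(a,b).
\end{equation}
Define
\[
G(s):=\int_0^s\sqrt{2D(\xi)F(\xi)}\,d\xi,\qquad\gamma:=G(1)-G(-1),\qquad g_\sigma(s):=|G(s)-G(\sigma)|
\]
for $\sigma=\pm1$. The function $G$ is $C^1$ and strictly increasing. Taking $\chi=\pm1$ in \eqref{eq:young}, we get
\begin{equation}\label{eq:MM}
|G(u(y))-G(u(x))|\leq\int_x^ye_\e(u),\qquad a\leq x\leq y\leq b.
\end{equation}

Our first step shows that a function with little excess energy is uniformly close to $v$ away from the jumps.

\begin{lem}\label{lem:close}
For each $\rho\in(0,r)$ there is $\delta>0$ with the following property. If $\e>0$ and $u\in H^1(a,b)$ satisfy $\|u-v\|_{L^1}\leq\delta$ and $E_\e[u]\leq N\gamma+\delta$, then
\[
|u(x)-v(x)|<\rho\qquad\text{whenever }\dist(x,I)\geq\rho.
\]
\end{lem}

\begin{proof}
Choose $\eta>0$ so that $g_\sigma(s)\leq(2N+2)\eta$ implies $|s-\sigma|<\rho$. Then choose $\delta\in(0,\eta]$ so that $|s-\sigma|\leq2\delta/\rho$ implies $g_\sigma(s)\leq\eta$. Put $g:=|G(u)-G(v)|$.

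By the $L^1$ bound, there are points $p_i\in(h_i-\rho,h_i)$ and $q_i\in(h_i,h_i+\rho)$ at which $g\leq\eta$. By \eqref{eq:MM}, each interval $(p_i,q_i)$ carries energy at least $\gamma-2\eta$. So the complement of these intervals carries at most $(2N+1)\eta$. A point $x$ with $\dist(x,I)\geq\rho$ is joined to some $p_i$ or $q_i$ by a segment in this complement, and $v$ is constant on that segment. Using \eqref{eq:MM} again, we get $g(x)\leq(2N+2)\eta$.
\end{proof}

Next we compare $F$ with $g_\sigma$ near a well. As $s\to\sigma$ we have $D(s)\sim\lambda|s-\sigma|^\mu$. In \eqref{eq:double}, $(\lambda,\mu)=(2^m,m)$ at both wells. In \eqref{eq:single}, $(\lambda,\mu)=(1,m)$ at $\sigma=1$ and $(\lambda,\mu)=(2^m,0)$ at $\sigma=-1$. Consequently
\[
F(s)\sim\frac{2^{n-1}}n|s-\sigma|^n,\qquad
g_\sigma(s)\sim\frac2{n+\mu+2}\sqrt{\frac{2^n\lambda}n}\;|s-\sigma|^{\frac{n+\mu+2}2}.
\]
Thus $F/g_\sigma$ tends to $\sqrt{2^{n-2}n/\lambda}$ if $n=\mu+2$, and to $\infty$ if $n<\mu+2$. In all cases $F$ is comparable to $g_\sigma^{2n/(n+\mu+2)}$. This leaves two regimes.

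\smallskip
\emph{Exponential regime.} Let $\kappa_*:=\sqrt n$ in \eqref{eq:double} with $n=m+2$, let $\kappa_*:=\infty$ in \eqref{eq:double} with $n<m+2$, and let $\kappa_*:=2^{(1-m)/2}$ in \eqref{eq:single} with $n=2$. For every $\kappa\in(0,\kappa_*)$,
\begin{equation}\label{eq:exp}
F\geq\kappa\,g_\sigma\qquad\text{near }\sigma=\pm1.
\end{equation}
In this regime we fix any $B\in(0,2\kappa_*r)$ and set $\theta_0(\e):=\exp(-B/\e)$.

\smallskip
\emph{Algebraic regime.} Let $\beta:=\frac{n+m+2}{n-m-2}$ in \eqref{eq:double} with $n>m+2$, and let $\beta:=\frac{n+2}{n-2}$ in \eqref{eq:single} with $n>2$. Then $1+\frac1\beta\geq\frac{2n}{n+\mu+2}$ at both wells, so for some $\kappa>0$,
\begin{equation}\label{eq:alg}
F\geq\kappa\,g_\sigma^{1+1/\beta}\qquad\text{near }\sigma=\pm1.
\end{equation}
In this regime we set $\theta_0(\e):=\e^\beta$.

\begin{prop}\label{prop:lower}
There are $\delta,C>0$ such that, for all $\e>0$ and all $u\in H^1(a,b)$ with $\|u-v\|_{L^1}\leq\delta$,
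\[
E_\e[u]\geq N\gamma-C\theta_0(\e).
\]
\end{prop}

\begin{proof}
Choose $\kappa>0$ and $\rho\in(0,r)$ so that \eqref{eq:exp}, respectively \eqref{eq:alg}, holds for $|s-\sigma|<\rho$, and put $L:=r-\rho$. In the exponential regime we take $\kappa$ large enough and $\rho$ small enough that also $2\kappa L\geq B$. Let $\delta$ be given by Lemma \ref{lem:close}. We may assume $E_\e[u]\leq N\gamma$. Then the lemma shows that $g:=|G(u)-G(v)|$ satisfies
\begin{equation}\label{eq:Fg}
F(u)\geq\kappa g,\quad\text{respectively}\quad F(u)\geq\kappa g^{1+1/\beta},\qquad\text{where }\dist(x,I)\geq\rho.
\end{equation}

Let $\phi:[0,L]\to[0,1]$ be $C^1$ with $\phi(L)=0$. On $J:=(h_i-r,h_i+r)$ define
\[
\chi(x):=\pm\phi(\tau),\qquad\tau:=\max\{|x-h_i|-\rho,\,0\},
\]
with the sign of the jump of $v$ at $h_i$. Since $\chi$ vanishes at the ends of $J$,
\[
\int_J\chi\,G(u)_x\,dx=-\int_J\chi'G(u)\,dx\geq-\int_J\chi'G(v)\,dx-\int_J|\chi'|g\,dx=\gamma\phi(0)-\int_J|\chi'|g\,dx.
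\]
As $\chi'=0$ for $|x-h_i|<\rho$, integrating \eqref{eq:young} over $J$ gives
\begin{equation}\label{eq:key}
\int_Je_\e(u)\,dx\geq\gamma\phi(0)-\int_{\rho<|x-h_i|<r}\Big[|\phi'(\tau)|\,g-\big(1-\phi(\tau)^2\big)\frac{F(u)}\e\Big]dx.
\end{equation}

In the exponential regime take $\phi(\tau)=\tanh(\kappa(L-\tau)/\e)$. Then $|\phi'|=\kappa(1-\phi^2)/\e$, so the bracket is nonpositive by \eqref{eq:Fg}. Moreover $\phi(0)\geq1-2\exp(-2\kappa L/\e)\geq1-2\theta_0(\e)$.

In the algebraic regime take $\phi(\tau)=1-(\tau/L)^{\beta+1}$. Then $\phi(0)=1$ and $1-\phi^2\geq(\tau/L)^{\beta+1}$. Writing $y:=(\tau/L)^\beta g$, we see from \eqref{eq:Fg} that the bracket is at most
\[
y\Big(\frac{\beta+1}L-\frac\kappa\e\,y^{1/\beta}\Big)\leq\frac{\beta+1}L\Big(\frac{(\beta+1)\e}{\kappa L}\Big)^\beta,
\]
because the left side is negative once $y^{1/\beta}>(\beta+1)\e/(\kappa L)$.

In both regimes $\int_Je_\e(u)\,dx\geq\gamma-C\theta_0(\e)$, and we sum over $i$.
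\end{proof}

\section{Slow motion of transition layers}\label{sec:slow}

The main theorem of \cite[Section 5]{FLP} is stated for the following rates $\theta$.
\begin{description}
\item[(E1)] \eqref{eq:double} with $n=m+2$, $m>2$, and $\theta=\exp(-A\sqrt n/\e)$. We take $0<A<2r$; see Remark \ref{rem:E1}.
\item[(E2)] \eqref{eq:double} with $n=m+2$, $m\leq2$, and $\theta=\exp(-A/\e)$, $0<A<2r$.
\item[(E3)] \eqref{eq:single} with $n=2$, $m\leq2$, and $\theta=\exp(-A/\e)$, $0<A<2^{(2-m)/2}r$.
\item[(E4)] \eqref{eq:double} with $n>m+2$, and $\theta=\e^{k_j}$, $j\geq2$. Here $k_{j+1}=\alpha(k_j+1)$ and $k_2=\alpha=\frac{n+m+2}{2n}$.
\item[(E5)] \eqref{eq:single} with $n>2$, and $\theta=\e^{k_j}$, $j\geq2$. Here the recursion is the same, with $\alpha=\frac{n+2}{2n}$ and $k_2=\frac{n+1}{2n}$.
\end{description}
In (E1)--(E3), $\theta=\theta_0$ for an admissible $B$, since $2\kappa_*r$ equals $2\sqrt n\,r$ in the first two cases and $2^{(3-m)/2}r$ in the third. In (E4) and (E5) we have $0<k_2<\beta=\alpha(\beta+1)$, so $0<k_j<\beta$ for all $j\geq2$. Hence all five rates satisfy
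\begin{equation}\label{eq:theta}
\lim_{\e\to0^+}\theta(\e)=0,\qquad\theta(\e)\geq\theta_0(\e)\quad\text{for small }\e.
\end{equation}

\begin{thm}\label{thm:main}
Let $D,F$ be as in \eqref{eq:double} or \eqref{eq:single}, let $v,r$ be as in \eqref{eq:r}, and let $\theta$ satisfy \eqref{eq:theta}. Let $u^\e$ solve \eqref{eq:model}, \eqref{eq:data} with initial data such that, for some $C_0>0$ and all small $\e$,
\begin{equation}\label{eq:layer}
\lim_{\e\to0^+}\|u_0^\e-v\|_{L^1}=0,\qquad E_\e[u_0^\e]\leq N\gamma+C_0\theta(\e).
\end{equation}
Then, for every $\nu>0$,
\begin{equation}\label{eq:limit}
\lim_{\e\to0^+}\ \sup_{0\leq t\leq\nu/\theta(\e)}\|u^\e(\cdot,t)-v\|_{L^1}=0.
\end{equation}
\end{thm}

\begin{proof}
Let $\delta,C$ be as in Proposition \ref{prop:lower}, let $\e$ be small, and put $f(t):=\|u^\e(\cdot,t)-v\|_{L^1}$. Suppose that $t\leq\nu/\theta(\e)$ and $f(t)\leq\delta$. The Cauchy--Schwarz inequality, \eqref{eq:identity}, \eqref{eq:layer} and the proposition give
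\[
\|u^\e(\cdot,t)-u_0^\e\|_{L^1}^2\leq(b-a)\,t\,\e\big(E_\e[u_0^\e]-E_\e[u^\e(\cdot,t)]\big)\leq(b-a)\nu(C_0+C)\,\e=:C_1\e.
\]
Hence $f(t)\leq\omega_\e:=f(0)+\sqrt{C_1\e}$. Now $\omega_\e\to0$, so $\omega_\e<\delta$ for small $\e$. On $[0,\nu/\theta(\e)]$ the continuous function $f$ starts below $\omega_\e$ and takes no value in $(\omega_\e,\delta]$. Therefore $f\leq\omega_\e$ on the whole interval.
\end{proof}

\subsection{Motion of the interfaces}
The companion result of \cite{FLP} on the position of the layers needs no further lemma. Let $K\subset\R\setminus\{-1,1\}$ be closed and put $I_K[u]:=u^{-1}(K)$. We assume that $K$ meets $(-1,1)$, since otherwise $I_K[u]$ is empty whenever $|u|\leq1$. Let $d_H$ denote the Hausdorff distance.

\begin{thm}\label{thm:interface}
Under the hypotheses of Theorem \ref{thm:main}, for each $\delta_1\in(0,r)$ and all small $\e$,
\[
\inf\big\{t:\ d_H\big(I_K[u^\e(\cdot,t)],I_K[u_0^\e]\big)>\delta_1\big\}>\theta(\e)^{-1}.
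\]
\end{thm}

\begin{proof}
Take $0<\rho<\min\{\delta_1/2,\dist(K,\{-1,1\})\}$. By \eqref{eq:identity}, \eqref{eq:layer} and \eqref{eq:limit}, Lemma \ref{lem:close} applies to $u^\e(\cdot,t)$ for all $t\leq2/\theta(\e)$ when $\e$ is small. So $I_K[u^\e(\cdot,t)]$ lies within distance $\rho$ of $I$. By the intermediate value theorem it also meets each interval $[h_i-\rho,h_i+\rho]$. Thus $d_H(I_K[u^\e(\cdot,t)],I)\leq\rho$ for $0\leq t\leq2/\theta(\e)$, and the triangle inequality concludes the proof.
\end{proof}

\subsection{Optimality of the exponent in (E1)}
We now justify Remark \ref{rem:E1}. A traveling subsolution drives a layer out of the interval, in the spirit of the comparison arguments of \cite{Chen04}.

\begin{prop}\label{prop:sharp}
Assume \eqref{eq:double} with $n=m+2$. Let $a=0$ and $b\geq2r$, and let $v$ jump once, from $-1$ to $1$, at $h_1=r$. There are smooth solutions $u^\e$ and times $T_\e=o(\exp(2r\sqrt n/\e))$ such that, for small $\e$,
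\[
E_\e[u_0^\e]<\gamma,\qquad u^\e(\cdot,T_\e)>0\ \text{ on }[0,b],
\]
while $u_0^\e\to v$ in $L^1$. In particular, if $\theta=\exp(-A\sqrt n/\e)$ with $A\geq2r$, then \eqref{eq:layer} holds and \eqref{eq:limit} fails.
\end{prop}

\begin{proof}
Put $y=x/(\sqrt n\,\e)$, $\ell=r/(\sqrt n\,\e)$ and $\ell'=b/(\sqrt n\,\e)\geq2\ell$. All terms $O(1)$ below are uniform as $\ell\to\infty$. The substitution $u=\tanh z$ turns \eqref{eq:model} into
\begin{equation}\label{eq:z}
z_t=\mathcal M[z]:=\frac{\frac1nz_{yy}+(1-z_y^2)\tanh z}{\cosh^{2m}z},\qquad z_y(0,t)=z_y(\ell',t)=0.
\end{equation}

\emph{The solution.} For $z=y-\ell+3\sqrt\ell$, equality holds in \eqref{eq:young} with $\chi=1$. The energy of $u=\tanh z$ is therefore $G(u(b))-G(u(0))<\gamma$. Choose $z_0$ smooth, constant near both endpoints, and so close to this function in $H^1$ that $|z_0-(y-\ell+3\sqrt\ell)|\leq1$ and $u_0^\e:=\tanh z_0$ still has energy below $\gamma$. Then $u_0^\e\to v$ in $L^1$.

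The maximum principle gives the a priori bound $|z|\leq\|z_0\|_\infty+t$. For bounded $z$, equation \eqref{eq:z} is uniformly parabolic, with smooth coefficients and quadratic growth in $z_y$. By the classical existence theorem for such Neumann problems with smooth compatible data \cite[Chapter V, \S7]{LSU}, it has a global smooth solution $z$.

\emph{The subsolution.} Let
\[
\Lambda:=2n(\ell-\sqrt\ell),\qquad R(\zeta):=e^{-\Lambda-\zeta/\ell}\cosh^{2n}\zeta,\qquad c:=\frac{e^{-\Lambda}}{4n\ell}.
\]
The function $\log R$ is convex and equals $-\Lambda-\zeta/\ell+2n|\zeta|+O(1)$. Hence $\{R<1\}$ is an interval $(\zeta_-,\zeta_+)\ni0$ with $|\zeta_\pm|=\ell-\sqrt\ell+O(1)$. By convexity, $\log R(\zeta)\leq-\Lambda(1-\zeta/\zeta_\pm)$ between $0$ and $\zeta_\pm$, so
\[
\int_{\zeta_-}^{\zeta_+}\Big(\frac1{\sqrt{1-R}}-1\Big)d\zeta\leq\frac{\zeta_+-\zeta_-}\Lambda\int_0^\infty\Big(\frac1{\sqrt{1-e^{-\xi}}}-1\Big)d\xi=O(1).
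\]
Let $Z:[s_-,s_+]\to[\zeta_-,\zeta_+]$ be the inverse of $\zeta\mapsto\int_0^\zeta(1-R)^{-1/2}$. Then
\[
Z'=\sqrt{1-R(Z)}\leq1,\qquad Z(s)=s+O(1),\qquad|s_\pm|=\ell-\sqrt\ell+O(1).
\]
Extend $Z$ by the constant $\zeta_+$ for $s>s_+$. The result is $C^1$ and piecewise $C^2$, and we take second derivatives from the left. On $(s_-,s_+]$ we have $Z''=-R'(Z)/2$, and $R'(\zeta)/R(\zeta)=2n\tanh\zeta-1/\ell$. Hence, for $\ell\geq1$,
\[
\mathcal M[Z]=\frac{R(Z)}{2n\ell\cosh^{2m}Z}=2c\,e^{-Z/\ell}\cosh^4Z>c\geq cZ'.
\]
For $s>s_+$ we have $\mathcal M[Z]>0=cZ'$. It follows that
\[
w(y,t):=Z(y-\ell+2\sqrt\ell+ct),\qquad0\leq y\leq\ell',\quad0\leq t\leq T_\e:=\ell/c,
\]
is well defined for large $\ell$ and satisfies $w_t<\mathcal M[w]$.

\emph{Comparison.} For large $\ell$, the argument of $Z$ lies in $(s_-,s_+)$ when $y=0$ and exceeds $s_+$ when $y=\ell'$. So $w_y(0,t)>0$ and $w_y(\ell',t)=0$. Also $w(y,0)\leq y-\ell+2\sqrt\ell+O(1)<z_0(y)$.

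Suppose that $z-w$ vanishes for the first time at $(y_0,t_0)$, with $0<t_0\leq T_\e$. Then $y_0\neq0$, because $(z-w)_y(0,t_0)<0$. Hence at $(y_0,t_0)$ we have $z=w$, $z_y=w_y$, $z_{yy}\geq w_{yy}$ and $z_t\leq w_t$. This contradicts $z_t=\mathcal M[z]\geq\mathcal M[w]>w_t$.

We conclude that $z(y,T_\e)>Z(y+2\sqrt\ell)>0$ for all $y$, and in particular $\|u^\e(\cdot,T_\e)-v\|_{L^1}\geq r$. Finally, $T_\e=4n\ell^2e^{2n(\ell-\sqrt\ell)}=o(e^{2n\ell})$ and $2n\ell=2r\sqrt n/\e$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The proof of Theorem \ref{thm:main} uses the explicit form of $D$ and $F$ only to check \eqref{eq:exp} or \eqref{eq:alg}. It applies unchanged to any $C^1$ functions $D,F\geq0$ that are positive away from $\pm1$ and satisfy one of these inequalities.

The shorter argument also gives more. In (E2) and (E3) the admissible range of $A$ grows by the factors $\sqrt n$ and $\sqrt2$, and the restriction $m\leq2$ disappears. For $n=m+2$ in \eqref{eq:double} there is a single threshold, $B<2\sqrt n\,r$, for all $m>1$, and by Proposition \ref{prop:sharp} it cannot be improved. In (E4) and (E5) one may take $\theta=\e^\beta$, whereas the exponents $k_j$ only approach $\beta$. For even $n$, the value $\beta=\frac{n+2}{n-2}$ is the exponent in the motion law that Bethuel and Smets \cite{BeSm} established for constant diffusivity.

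\end{document}
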